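# Resistivity and Hall Coefficient of Cuprate Holes Scattered by Antiferromagnetic Spin Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the linearized Boltzmann equation for holes on the large cuprate Fermi surface scattered by overdamped antiferromagnetic fluctuations, keeping both the in-scattering term and the energy dependence of the distribution. Matching upper and lower bounds determine the resistivity, up to a geometric factor, at every temperature, magnetic field and large correlation length. In a strong field we obtain the resistivity and the Hall coefficient in closed form, with an error bound. When the fluctuations are slow, a hole crossing a hot spot changes branch with a probability that saturates at $1/(1+\sqrt{1-\psi/\pi})$ rather than $1/2$, where $\psi$ is the angle between the two Fermi velocities. This fixes the slope of a $B$-linear resistivity independently of the coupling. We also prove that the Hall coefficient stays bounded as the correlation length diverges.

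PACS numbers: 72.10.Di, 72.15.Gd, 74.72.-h.

---

Forty years after the cuprate superconductors were found, the origin of their normal-state transport is still disputed. One long-standing proposal is scattering by antiferromagnetic fluctuations$^{[1]}$. Liu$^{[2]}$ developed it for doped holes with a Kondo coupling to the copper spins. He obtained an overdamped ($z=2$) susceptibility at full doping and averaged the scattering rate over momenta. This gave a resistivity linear in $T$ in the quantum critical regime and quadratic in the quantum disordered regime. He attributed the temperature dependence of the Hall coefficient to a separate, parity-odd gauge interaction.

Such an average is only a variational estimate. Hlubina and Rice$^{[3]}$ showed with a better trial function that the cold parts of the Fermi surface short-circuit the hot spots. Stojković and Pines$^{[4]}$ studied the Hall effect produced by this anisotropy. Kontani, Kanki and Ueda$^{[5]}$ argued that current vertex corrections give $R_H\propto\xi^2$, where $\xi$ is the correlation length.

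Rosch$^{[6]}$ found that hot lines in three dimensions give a magnetoresistance which is linear in $B$ and then saturates. The closest analytic treatment is that of Koshelev$^{[7]}$, who replaced the transition rate by a factorized one. In his solution a strong hot spot shares the carriers equally between the two branches. Related models$^{[8]}$ have been applied to the observed $B$-linear resistivity$^{[9]}$. More recently, $T$-linear and $B$-linear laws have been obtained from spatially random couplings$^{[10]}$ and pinned density waves$^{[11]}$, and quantum oscillations have been calculated for hot spots coupled to a single dynamical mode$^{[12]}$.

In this paper we treat the two-dimensional kinetic equation with the $z=2$ susceptibility of Ref. 2, without replacing its collision integral by a simpler one. The results are as follows.

a. In a strong field, $\rho_{xx}$ and $R_H$ have the closed forms (23) and (31). They depend on the shape of the Fermi surface only through its area and one angle.

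b. At all fields and temperatures, $\rho_{xx}$ obeys the two-sided law (30). Its separate power laws were anticipated in Refs. 3, 6 and 7. Here they are proved, uniformly in $\xi$.

c. The Hall coefficient is bounded uniformly in $T$, $B$ and $\xi$, Eq. (35).

To our knowledge a and c are new.

We set $\hbar=k_B=1$ and take the lattice constant as the unit of length. The susceptibility is Eq. (19) of Ref. 2, made periodic:

$$
\chi(q,\omega)=\frac{\chi_0}{m^2-i\omega/\bar\omega},\qquad m^2=\kappa^2+4+2\cos q_x+2\cos q_y . \tag{1}
$$

Here $\kappa=1/\xi$, and $\omega_{sf}=\bar\omega\kappa^2$ is the spin-fluctuation energy. No temperature dependence of $\xi$ is assumed.

The Fermi surface is a smooth, strictly convex curve inside the zone centred at $(\pi,\pi)$, with the symmetry of the square. We write its points, measured from that centre, as complex numbers $k(s)$. The arc length $s$ runs counterclockwise, $\partial=\partial/\partial s$ and $\dot k=\partial k$. The Fermi speed $v(s)$ is smooth and positive. The enclosed area is $\mathcal A=2\pi^2(1+\delta)$, where $\delta$ is the doping.

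The curve crosses the magnetic zone boundary transversally at eight hot spots $i^jh_1$ and $i^jh_2$, where

$$h_1=k_1+ik_2,\qquad h_2=k_2+ik_1,\qquad k_1>k_2>0,\qquad k_1+k_2=\pi .$$

They form four pairs. The partner of $h_1$ is $-h_2$, and the two differ by $G=\pi(1+i)$. We denote by $\psi\in(0,\pi)$ the angle between the velocities at paired hot spots, and by $v_h$ their common speed.

The spin fluctuations are kept in equilibrium. A hole absorbs energy $\omega=\epsilon'-\epsilon$ at the golden-rule rate $2g^2\chi''(k-k',\omega)n(\omega)$, where $g$ is proportional to the Kondo coupling and $n$ is the Bose function. Let $f$ be the Fermi function, $p=-\partial f/\partial\epsilon$ and $b=eB$, with the field oriented so that the holes move towards larger $s$. The outward normal is $-i\dot k$, so the responses to $E_x$ and $E_y$ combine into one complex function $\Phi(s,\epsilon)$. It obeys the usual linearized equation$^{[3,6,7]}$

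$$
b\,p\,\partial\Phi+\int ds'd\epsilon'\,W\,(\Phi-\Phi')=p\,\dot k , \tag{2}
$$

$$
W=\lambda\,\frac{v_h^2}{vv'}\,\frac{\bar\omega\sqrt{pp'}}{\pi(\bar\omega^2m^4+\omega^2)}\,\frac{\omega/2T}{\sinh(\omega/2T)},\qquad \lambda=\frac{g^2\chi_0T}{2\pi v_h^2}. \tag{3}
$$

Primed quantities are evaluated at $(s',\epsilon')$. The term containing $\Phi'$ is the current vertex correction. Note that $b/\lambda\propto B/T$.

We work with functions odd under $k\to-k$, and define

$$
\langle Z,\Phi\rangle=\int ds\,d\epsilon\;p\,\bar Z\Phi,\qquad
D(Z,\Phi)=\frac12\int ds\,d\epsilon\,ds'd\epsilon'\;W\,\overline{(Z-Z')}\,(\Phi-\Phi'), \tag{4}
$$

with $\|Z\|^2=\langle Z,Z\rangle$ and $D(Z)=D(Z,Z)$.

For fixed $\kappa>0$, $W$ lies between two multiples of a kernel that depends only on the energies. On odd functions $D$ is therefore equivalent to a squared $L^2$ norm whose weight is independent of $s$. Fourier truncation in $s$ then shows that (2) has exactly one odd solution of finite $D$, and that ${\rm Re}\langle\Phi,\partial\Phi\rangle=0$.

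Counting both spins and using the square symmetry, we have $\sigma_{xx}+i\sigma_{xy}=e^2\langle\dot k,\Phi\rangle/4\pi^2$. Hence

$$
\rho_{xx}+iBR_H=\frac{4\pi^2}{e^2}\,r,\qquad r=\frac1{\langle\dot k,\Phi\rangle}. \tag{5}
$$

Without collisions $\Phi=k/b$. Since $\langle\dot k,k\rangle=-2i\mathcal A$, this gives $eR_H=1/(1+\delta)$, as it should.

Below, $c$, $C$ and all implied constants depend only on the Fermi curve and on $v/v_h$. The relation $X\asymp X'$ means $cX'\le X\le CX'$. We fix a sufficiently small geometric constant $\ell_0$ and assume $\kappa\le\ell_0$.

We first collect some properties of $W$. Let $x$ and $x'$ be arc lengths measured from two paired hot spots. For $|x|,|x'|\le\ell_0$,

$$
m^2=m_0^2\,[1+O(|x|+|x'|)],\qquad m_0^2=\kappa^2+x^2+x'^2-2xx'\cos\psi\asymp\kappa^2+x^2+x'^2 . \tag{6}
$$

A strictly convex curve has at most two chords equal to a given vector, so $m\asymp1$ for all other pairs of points. In particular $m\ge c\,d(s)$, where $d(s)$ is the larger of $\kappa$ and the arc length from $s$ to the nearest hot spot.

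Integration over $\epsilon'$ averages the function $(\omega/T)[n(\omega)+f(\epsilon+\omega)]$ over a Lorentzian of width $\bar\omega m^2$. This function differs from 1 by at most $C(1+|\epsilon|/T)\min(1,|\omega|/T)$. Using $\min(1,t)\le t^{1/2}$, we get

$$
\int d\epsilon'\,W=\lambda\frac{v_h^2}{vv'}\frac{p\,I}{m^2},\qquad |I-1|\le C\Big(1+\frac{|\epsilon|}T\Big)\,m\sqrt{\frac{\bar\omega}T}. \tag{7}
$$

Integration over both energies averages $[(\omega/2T)/\sinh(\omega/2T)]^2$ over the same Lorentzian, so

$$
w\equiv\int d\epsilon\,d\epsilon'\,W\asymp\frac{\lambda_m}{m^2},\qquad \lambda_\ell\equiv\lambda\min\Big(1,\frac T{\bar\omega\ell^2}\Big). \tag{8}
$$

Put $\ell_T=\min(\ell_0,\sqrt{T/\bar\omega})$. Integrating (8) in polar coordinates in the $(x,x')$ plane gives

$$
\begin{gathered}
\iint_{m\ge c\ell}w\,ds\,ds'\le C\lambda_\ell\quad(\ell_T\le\ell\le\ell_0),\\
D(k)\asymp\iint w\,ds\,ds'\asymp\lambda L,\qquad L\equiv\frac12\ln\Big[1+\frac{\min(T,\bar\omega)}{\omega_{sf}}\Big].
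\end{gathered} \tag{9}
$$

Up to a bounded factor, $\lambda L$ is the averaged scattering rate used in Eq. (24) of Ref. 2.

We also need a local inequality of Poincaré type. Let $\kappa\le\ell\le\ell_0$, and let $J$ be a subset of $[-\ell,\ell]$ of length at least $\ell$, placed at both hot spots of a pair. Let $D_J$ be the part of $D$ due to transitions between these two copies, and $\|\cdot\|_J$ the norm restricted to them. For every $Z$ there is a function $M(\epsilon)$, common to both copies, such that

$$
\|Z-M\|_J^2\le C\,\frac{\ell}{\lambda_\ell}\,D_J(Z). \tag{10}
$$

To prove this, cut the energy axis into windows of width $\Delta=\min(T,\bar\omega\ell^2)$. Within one window $p$ varies by a bounded factor, and (3) gives $W\ge c\lambda_\ell\,p/(\ell^2\Delta)$. Let $X$ be the product of $J$ and the window, so that $|X|\ge\ell\Delta$. Let $Z_1,Z_2$ be the values of $Z$ on the two copies, and $M_1,M_2$ their means over $X$. Then

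$$
\iint_{X\times X}|Z_1-Z_2'|^2=|X|\sum_{j=1,2}\int_X|Z_j-M_j|^2+|X|^2|M_1-M_2|^2 .
$$

Taking $M=(M_1+M_2)/2$ and summing over the windows gives (10).

The same argument applies to the whole Fermi surface with $\ell=1$. The mean of an odd function vanishes, so

$$
\|Z\|^2\le C\,D(Z)/\lambda_1,\qquad \lambda_1\asymp\frac{\lambda T}{T+\bar\omega}. \tag{11}
$$

If $\kappa<\ell_T$, we apply (10) to the disjoint shells $\ell/2<|x|<\ell$ with $\ell=\ell_T,\ell_T/2,\dots$, ending with a full interval whose half-width lies between $\kappa$ and $2\kappa$. On all of them $\lambda_\ell=\lambda$ and $d\asymp\ell$. Summing gives

$$
\int_{|x|<\ell_T}\frac{dx}{d}\int d\epsilon\;p\,|Z_1(x,\epsilon)-Z_2(x,\epsilon)|^2\le\frac C\lambda D(Z). \tag{12}
$$

We can now solve (2) for $b\gg\lambda$. We construct an approximation $Y_0$ to $Y=b\Phi$ and then bound its error. Suppose first that $\kappa<\ell_T$. In this construction we write $\ell=\ell_T$ and $\Lambda=\ln(\ell/\kappa)$.

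In the range $\kappa\ll|x|\ll\ell$ the kernel is nearly $\lambda/(x^2+x'^2-2xx'\cos\psi)$. Its integral over $x'$ of the same sign as $x$ is $\lambda(\pi-\psi)/(|x|\sin\psi)$. Over the opposite sign it is $\lambda\psi/(|x|\sin\psi)$. Consider a distribution equal to $F(x)$ on one branch and $-F(x)$ on the other. If $F$ varies slowly with $\ln|x|$, we are led to

$$
b\,\frac{dF}{dx}+\frac{\lambda}{|x|\sin\psi}\big[(2\pi-\psi)F(x)+\psi F(-x)\big]=0 . \tag{13}
$$

Put $u=\ln(d/\kappa)$ and

$$
F(x)=\frac{\gamma\cosh\nu u-{\rm sgn}(x)\sinh\nu u}{\gamma\cosh\nu\Lambda+\sinh\nu\Lambda},\qquad
\gamma=\sqrt{1-\frac\psi\pi},\qquad \nu=\frac{2\pi\gamma\lambda}{b\sin\psi}. \tag{14}
$$

Substitution shows that $F$ solves (13) for $\kappa<|x|<\ell$. It is continuous, and it is constant for $|x|\le\kappa$. We take $b/\lambda$ large enough that $\nu\le1/2$. We have $|F|\le1$ and $|\partial_uF|\le C\nu(d/\ell)^\nu$. The end values are $F(-\ell)=1$ and $F(\ell)=1-2P$, where

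$$
P=\frac1{1+\gamma\coth\nu\Lambda}. \tag{15}
$$

Thus $P$ is the probability of changing branch.

Between the hot spots we use $k+y(s)$, with $y$ constant on each arc. At the two members of a pair, the values of $k+y$ are matched by

$$
{\rm out}_1=(1-P)\,{\rm in}_1+P\,{\rm in}_2,\qquad {\rm out}_2=(1-P)\,{\rm in}_2+P\,{\rm in}_1 . \tag{16}
$$

This is an orbit network of the kind used by Falicov and Sievert for magnetic breakdown$^{[13]}$.

Let $y=i^jy_1$ on the arc from $i^jh_1$ to $i^jh_2$, and $y=i^jy_2$ on the following arc. At the pair $(h_1,-h_2)$ the incoming values are $h_1-iy_2$ and $-h_2-y_1$. The outgoing values are $h_1+y_1$ and $-h_2-y_2$. Rule (16) preserves the sum and multiplies the difference by $1-2P$. These two conditions give, respectively,

$$
y_2=(1+i)y_1,\qquad y_1=-\frac{G}{2(1+i\zeta)},\qquad \zeta\equiv\frac{1-P}{2P}. \tag{17}
$$

Since $h_2-h_1=(k_1-k_2)(i-1)$ and $ih_1-h_2=-2k_2$, the position of the hot spots drops out of the current:

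$$
\langle\dot k,y\rangle=4\big[y_1\overline{(h_2-h_1)}+y_2\overline{(ih_1-h_2)}\big]=-4Gy_1=\frac{4\pi^2i}{1+i\zeta}. \tag{18}
$$

We define $Y_0=k+y$ outside the intervals $|x|<\ell$. Inside the two intervals of a pair $(h,h')$ we put

$$Y_0=k-h+\mu+AF(x)\qquad\text{and}\qquad Y_0=k-h'+\mu-AF(x),$$

where $\mu\pm A$ are the incoming values. By (16), $Y_0$ is continuous. It is also uniformly bounded.

Write $a(Z,\Phi)=b\langle Z,\partial\Phi\rangle+D(Z,\Phi)$. The residual of $Y_0$ is

$$\mathcal R(Z)=a(Z,Y_0-Y)=b\langle Z,\partial(Y_0-k)\rangle+D(Z,Y_0).$$

We claim that

$$
|\mathcal R(Z)|\le C\sqrt{\lambda D(Z)},\qquad |\mathcal R(Z)|\le C\lambda\sup|Z| . \tag{19}
$$

There are three contributions.

The first comes from transitions that do not connect the two intervals of a pair. They have $m\ge c\ell$, so by (9) their total weight is at most $C\lambda$. The second bound in (19) follows directly, and the first by the Cauchy–Schwarz inequality.

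In the remaining transitions we replace $m$ by $m_0$, the speeds by $v_h$, and $Y_0-Y_0'$ by $A[F(x)+F(x')]$. The second contribution is the error so made. Its integrand is at most $CW(|x|+|x'|)|Z-Z'|$. Since $\iint w\,(|x|+|x'|)\,dx\,dx'\le C\lambda$, it also obeys (19).

The simplified kernel is symmetric under $(x,\epsilon)\leftrightarrow(x',\epsilon')$. For each pair, the third contribution is therefore

$$
A\int dx\,d\epsilon\;p\,\overline{(Z_1-Z_2)}\,\varrho,\qquad
\varrho=b\frac{dF}{dx}+\lambda\int_{-\ell}^{\ell}dx'\,I\,\frac{F(x)+F(x')}{m_0^2}. \tag{20}
$$

For $|x|>\kappa$, three replacements turn $\varrho$ into the left side of (13), which vanishes. We give their errors in units of $\lambda/d$.

(i) Setting $I=1$ costs at most $C(1+|\epsilon|/T)(d/\ell)\ln(2\ell/d)$, by (7) and $\ell^2\le T/\bar\omega$.

(ii) Replacing $F(x')$ by $F(|x|\,{\rm sgn}\,x')$ changes it by at most $C\nu(d/\ell)^\nu|\ln t|\max(1,t^\nu)$, where $t=|x'/x|$. This is integrable against $dt/(1+t^2)$, uniformly for $\nu\le1/2$. The cost is $C\nu(d/\ell)^\nu$.

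(iii) Dropping $\kappa$ from $m_0$ and extending the integral to infinity costs at most $C(\kappa/d+d/\ell)$.

For $|x|<\kappa$ we have directly $|\varrho|\le C(1+|\epsilon|/T)\lambda/\kappa$. Thus, for all $|x|<\ell$,

$$
|\varrho|\le\frac{C\lambda}{d}\Big(1+\frac{|\epsilon|}{T}\Big)E(x),\qquad E=\Big(\frac d\ell\Big)^{1/2}+\frac\kappa d+\nu\Big(\frac d\ell\Big)^\nu . \tag{21}
$$

Both $E$ and $\int E\,dx/d$ are bounded, however large $\Lambda$ is. This gives the second bound in (19). The first follows from the Cauchy–Schwarz inequality and (12).

If $\kappa\ge\ell_T$, we take $Y_0=k$ and $\Lambda=P=0$. The total weight in (9) is then at most $C\lambda$, so (19) holds again.

Taking $Z=Y_0-Y$ in (19) and using ${\rm Re}\,a(Z,Z)=D(Z)$, we get $D(Y_0-Y)\le C\lambda$. Now define the mirror image $\tilde Z(k,\epsilon)=\overline{Z(\bar k,\epsilon)}$. The reflection preserves $D$ and reverses the sense of motion, so $a(\tilde Y,Z)=-b\langle\dot k,Z\rangle$. Therefore

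$$
-b\langle\dot k,Y_0-Y\rangle=\mathcal R(\tilde Y)=\mathcal R(\tilde Y_0)+\mathcal R(\tilde Y-\tilde Y_0)=O(\lambda).
$$

Here we used the second bound in (19) for $\tilde Y_0$ and the first for $\tilde Y-\tilde Y_0$.

Inside the hot intervals $Y_0$ differs from $k+y$ by at most $C\nu\ln(\ell/|x|)$, whose integral is $O(\nu)$. Also $\Lambda=L+O(1)$, so replacing $\Lambda$ by $L$ changes $1/\zeta$ by $O(\nu)$. With (18) we obtain

$$
\frac br=-4\pi^2i\Big[1+\delta-\frac1{1+i\zeta}\Big]+O\Big(\frac\lambda b\Big),\qquad
\zeta=\frac\gamma2\coth\frac{2\pi\gamma\lambda L}{eB\sin\psi}. \tag{22}
$$

The bracket equals $[\delta+i(1+\delta)\zeta]/(1+i\zeta)$. It is bounded away from zero because $\zeta\ge\gamma/2$. We may therefore invert (22) for $b\ge b_0\lambda$, where $b_0$ is a geometric constant. The real part gives

$$
\boxed{\;\rho_{xx}=\frac Be\left[\frac{\zeta}{\delta^2+(1+\delta)^2\zeta^2}+O\Big(\frac{\lambda}{eB}\Big)\right].\;} \tag{23}
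$$

The error is uniform in $T$, $\bar\omega$ and $\xi$. The leading term is of order $\min(b,\lambda L)/e^2$, so it dominates when $b/\lambda$ and $L$ are both large.

For $\lambda\ll eB\ll\lambda L$, the coupling constant, the temperature and the correlation length all drop out:

$$
P\to\frac1{1+\sqrt{1-\psi/\pi}},\qquad \rho_{xx}\simeq\frac Be\,\frac{2\gamma}{4\delta^2+(1+\delta)^2\gamma^2}. \tag{24}
$$

We see that $P$ exceeds the value $1/2$ given by a factorized rate$^{[7]}$. Every collision changes the branch, and a fraction $\psi/\pi$ of the collisions also carry the hole across the hot spot. The exit branch is therefore correlated with the entry branch even when collisions are frequent. A factorized rate loses this correlation.

We turn to the resistivity at arbitrary field. The function $\phi=r\Phi$ satisfies

$$
a(Z,\phi)=r\langle Z,\dot k\rangle,\qquad \langle\dot k,\phi\rangle=1,\qquad {\rm Re}\,r=D(\phi). \tag{25}
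$$

Together with (11), this gives ${\rm Re}\,r\ge c\lambda_1$.

Let $\phi_t$ be any trial function with $\langle\dot k,\phi_t\rangle=1$, and put $Z=\phi-\phi_t$. Then $a(Z,\phi)=0$. Taking the real part of this relation and expanding $D(\phi_t+Z)$, we find

$$
{\rm Re}\,r=D(\phi_t)-D(Z)-2b\,{\rm Re}\langle Z,\partial\phi_t\rangle . \tag{26}
$$

For $\phi_t\propto k$ the last term vanishes. This is the familiar variational bound$^{[14]}$, ${\rm Re}\,r\le D(k)/4\mathcal A^2\le C\lambda L$.

Now let $\ell$ be any scale between $\max(\kappa,\ell_T)$ and $\ell_0$. Let $\eta_\ell$ be a cutoff that vanishes within $\ell/2$ of each hot spot, equals 1 beyond $\ell$, and is linear in between. By (9), both $D(\eta_\ell k)$ and $D(\eta_\ell y)$ are at most $C\lambda_\ell$. Here we take $y_1=1$ and $y_2=1+i$. By (18) and $\langle\dot k,k\rangle=-2i\mathcal A$, the overlaps of these two functions with $\dot k$ are bounded away from zero for small $\ell_0$.

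Let $j$ be either $\partial[(1-\eta_\ell)k]$ or $\partial(\eta_\ell y)$. It is supported in $|x|\le\ell$, is bounded by $C/\ell$, and has zero integral over each pair of intervals. For $\eta_\ell y$, the last property is the first relation in (17). We may therefore subtract $M$ from $Z$ and use (10), which gives

$$
|\langle j,Z\rangle|\le C\sqrt{D(Z)/\lambda_\ell}. \tag{27}
$$

Insert $\phi_t\propto\eta_\ell k$ in (26), use $\langle Z,\dot k\rangle=0$ and (27), and maximize over $D(Z)$. The result is

$$
{\rm Re}\,r\le C(\lambda_\ell+b^2/\lambda_\ell). \tag{28}
$$

For the opposite bound, take $Z=\eta_\ell y$ in (25) and integrate by parts. With (27), this bounds $|r|$. Next take $Z=\eta_\ell k$, which gives $b=b\langle j,\phi\rangle+D(Z,\phi)-r\langle Z,\dot k\rangle$. The two relations together yield

$$
b+|r|\le C\,(b+\lambda_\ell)\sqrt{{\rm Re}\,r/\lambda_\ell}. \tag{29}
$$

As $\ell$ varies, $\lambda_\ell$ takes every value between $\lambda_{\ell_0}\asymp\lambda_1$ and $\lambda_\kappa$. Also $\lambda_\kappa\le C\lambda L$. There are three ranges of field.

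For $b\le\lambda_{\ell_0}$, Eq. (28) with $\ell=\ell_0$ matches the lower bound from (11), so ${\rm Re}\,r\asymp\lambda_1$.

For $\lambda_{\ell_0}\le b\le b_0\lambda_\kappa$, we choose $\lambda_\ell=\min(b,\lambda_\kappa)$. Then (28) and (29) give ${\rm Re}\,r\asymp b$ and $|r|\le Cb$.

For $b\ge b_0\lambda_\kappa$, Eq. (29) gives ${\rm Re}\,r\ge c\lambda_\kappa$. If $T\le\omega_{sf}$, then $\lambda_\kappa\asymp\lambda L$, and this matches the variational bound. If $T>\omega_{sf}$, then $\lambda_\kappa=\lambda$ and (23) applies. Its error is absorbed by ${\rm Re}\,r\ge c\lambda$, so ${\rm Re}\,r\asymp\min(b,\lambda L)$.

Combining the three ranges, we have for all $T>0$, $B\ge0$ and $\xi\ge1/\ell_0$

$$
\boxed{\;e^2\rho_{xx}\asymp\frac{\lambda T}{T+\bar\omega}+\min(eB,\;\lambda L).\;} \tag{30}
$$

We see that the expression of Ref. 2 is, up to a bounded factor, the value at which the magnetoresistance saturates. In the $z=2$ quantum critical regime, where $\omega_{sf}\propto T$ and $T\ll\bar\omega$, the quantity $L$ is constant. The resistivity is then of order $T^2$ in weak fields, of order $B$ in intermediate fields, and of order $T$ only for $eB\gtrsim\lambda$.

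For $T\gtrsim\bar\omega$ the zero-field resistivity is of order $T$, with bounds independent of $\xi$. In that regime $e^2\rho_{xx}\asymp\lambda+eB$ up to fields $eB\sim\lambda\ln\xi$. One scattering mechanism thus gives both linear laws in a clean system.

The copper relaxation rate following from (1) is $1/T_1\propto T/\omega_{sf}$ at large $\xi$. For $T<\bar\omega$, the parameter $L$ can therefore be taken from NMR data.

We next discuss the Hall coefficient. For $b\ge b_0\lambda$, the imaginary part of the inverse of (22) gives

$$
\boxed{\;eR_H=\frac1{1+\delta}\left[1+\frac{\delta}{\delta^2+(1+\delta)^2\zeta^2}\right]+O\Big(\frac\lambda{eB}\Big).\;} \tag{31}
$$

The second term depends on temperature through $\lambda L/B$, without any parity-odd interaction. The Hall number $1/eR_H$ is $1+\delta$ for $\zeta\to\infty$, and it would be $\delta$ for $\zeta\to0$. Since $\zeta\ge\gamma/2$, the fluctuations carry $R_H$ only part of the way towards its value in the ordered antiferromagnet. The angle $\psi$ and the doping fix how far.

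It remains to bound $R_H$ at all fields. For $b\ge b_0\lambda_\kappa$ and $T>\omega_{sf}$, it is bounded by (31). For $b\ge b_0\lambda_\kappa$ and $T\le\omega_{sf}$, the choice $Z=k$ in (25) gives $|r|\le C(b+\lambda L)\le Cb$. The middle range was treated above.

For $b\le\lambda_{\ell_0}$, let $\phi^0$ and $r_0$ be the zero-field values of $\phi$ and $r$. The number $r_0$ is real. Both $D(\phi^0)$ and $D(\phi)$ are at most $C\lambda_1$, and $\|\phi\|\le C$ by (11). Taking $Z=\phi^0$ in (25) gives

$$
r-r_0=-b\,\langle\partial\phi^0,\phi\rangle . \tag{32}
$$

We show that this scalar product is bounded.

Put $p\,\Gamma=\int W\,ds'd\epsilon'$. The lower bound on $W$ used for (10) gives $\Gamma\ge c\lambda_1/d$. Since $|\partial m^2|\le Cm$, we also have $|\partial W|\le CW/d$. Differentiating the zero-field equation gives

$$
p\,\Gamma\,\partial\phi^0=r_0\,p\,\ddot k-\int ds'd\epsilon'\,(\partial W)\,(\phi^0-\phi^{0\prime}).
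$$

We square this relation, apply the Cauchy–Schwarz inequality, multiply by $d^2/(p\Gamma)$ and integrate. The result is

$$
\|d^{1/2}\partial\phi^0\|^2\le\frac{C}{\lambda_1}\Big[\frac{r_0^2}{\lambda_1}+D(\phi^0)\Big]\le C . \tag{33}
$$

This bounds the part $\langle\eta_{\ell_0}\partial\phi^0,\phi\rangle$ of the scalar product.

Near one pair of hot spots, let $\ell_n=2^{-n}\ell_0$ for $0\le n\le N$, with $\kappa\le\ell_N<2\kappa$. Put $\theta_n=1-\eta_{\ell_n}$ and $\theta_{N+1}=0$. Let $J_n$ be the set $\ell_n/4<|x|<\ell_n$ for $n<N$, and let $J_N$ be $|x|<\ell_N$. Let $M_n$ and $M_n^0$ be the functions supplied by (10) for $\phi$ and $\phi^0$ on $J_n$, and put

$$z_n=\ell_n^{-1/2}\big(\|\phi-M_n\|_{J_n}+\|\phi^0-M_n^0\|_{J_n}\big).$$

Each point lies in at most two of the $J_n$, and $\lambda_{\ell_n}\ge\lambda_1$. Hence $\sum z_n^2\le C$. Set $M_{-1}=0$ and $z_{-1}=\|\phi\|$. Summation and integration by parts give

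$$
\begin{aligned}
\langle\theta_0\partial\phi^0,\phi\rangle={}&\sum_{n=0}^N\big\langle(\theta_n-\theta_{n+1})\partial\phi^0,\;\phi-M_n\big\rangle\\
&-\sum_{n=0}^N\big\langle(\partial\theta_n)(\phi^0-M_n^0),\;M_n-M_{n-1}\big\rangle .
\end{aligned} \tag{34}
$$

The first sum is at most $C\sum z_n\|d^{1/2}\partial\phi^0\|_{J_n}$, which is bounded by (33). In the second sum, $\partial\theta_n$ is supported in $J_n$, and also in $J_{n-1}$ for $n\ge1$. Writing $M_n-M_{n-1}=(M_n-\phi)+(\phi-M_{n-1})$, we bound its $n$th term by $Cz_n(z_n+z_{n-1})$. This sum is bounded too. Therefore

$$
\boxed{\;|R_H|\le C/e\quad\text{for all } T>0,\ B>0,\ \xi\ge1/\ell_0 .\;} \tag{35}
$$

Within the kinetic equation, at a fixed Fermi surface, a growth $R_H\propto\xi^2$ can thus only be a crossover, even with the vertex correction included. The self-consistent calculations of Ref. 5 also contain spectral broadening and changes of the Fermi surface, which (35) does not address.

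The probability (15) can also be observed when impurities dominate. Take a circular Fermi surface with constant $v$, and add $\langle Z,\Phi\rangle/v\tau$ to $D$, at fixed $\beta=\omega_c\tau$. On the arcs, $k+y$ is replaced by the solution of $\partial Y+Y/(bv\tau)=\dot k$, with the same rule (16). The hot-spot profile differs from this solution by $O(\nu)$ in norm. The extra residual is then at most $C\nu\sqrt{bD(Z)}$ and at most $C\nu b\sup|Z|$. So (19) still holds, with constants depending on $\beta$.

For $\beta\ll1$, the Drude solution $i\beta k/(1+i\beta)$ acquires at each hot spot a jump $-i\beta P(h-h')/(1+i\beta)$. The jump decays over an angle $\beta$. The eight jumps add $-8\pi^2P\beta^2/(1+i\beta)^2$ to the Drude value $2\mathcal A\beta/(1+i\beta)$ of $\langle\dot k,Y\rangle$. Hence

$$
\rho_{xx}-\rho_{\rm imp}=\frac{2PB}{e(1+\delta)^2}\,[1+O(\beta)]+O_\beta(\lambda/e^2). \tag{36}
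$$

For a circle, $\sin^2(\psi/2)=\pi/[4(1+\delta)]$. At $\delta=0.15$ and $\delta=-0.15$, Eq. (24) gives $P\simeq0.62$ and $P\simeq0.70$. The slopes are about 24% and 41% larger than those given by equal sharing.

All of these statements are consequences of Eq. (2). We take that equation as the model and have not derived it from a lattice Hamiltonian. It is expected to hold at weak coupling, when the inverse mean free path at a hot spot and the inverse magnetic length are both small compared with $\kappa$. The field range of (24) is only logarithmically wide. We have not treated the $z=1$ susceptibility or the gauge field of Ref. 2, and we do not explain the $T^2$ law of the weak-field inverse Hall angle.

In summary, we have determined the order of the spin-fluctuation resistivity at all temperatures and fields, and so located the region in which the $T$-linear law of Ref. 2 holds. In strong fields we have obtained $\rho_{xx}$ and $R_H$ in closed form from the full inelastic collision integral. For slow fluctuations the switching probability at a hot spot saturates at $1/(1+\sqrt{1-\psi/\pi})$, so the slope of the $B$-linear resistivity is a geometric quantity. The Hall coefficient remains bounded however long the antiferromagnetic correlations become.
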